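\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Filt}{\mathcal F}
\newcommand{\SF}{\mathcal S}
\newcommand{\CFa}{\widehat{CF}}
\newcommand{\HFa}{\widehat{HF}}
\newcommand{\HFKa}{\widehat{HFK}}
\newcommand{\xs}{\xi_{std}}

\title[Strong quasipositivity and $\tau$ beyond fibered knots]
{Strong quasipositivity and the Ozsv\'ath--Szab\'o concordance invariant beyond fibered knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hedden proved that a fibered knot is strongly quasipositive if and only if $\tau(K)=g(K)$. We extend this criterion to non-fibered knots, with top knot Floer group of any rank, under a condition on the guts of a Seifert surface complement. When the guts consist of solid tori the condition is best possible: the criterion holds for all knots with the given guts exactly when each torus has sutures of slope $-1/p$ modulo $1$. For every other collection of tori we construct infinitely many hyperbolic knots with $\tau=g_4=g$ which are not even quasipositive. In particular the criterion, which is known in top rank at most two, fails for hyperbolic knots in every higher rank. For hyperbolic knots of top rank three it fails for exactly one type of guts.
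\end{abstract}

\maketitle

\section{Introduction and Background}

A surface in $S^3$ is {\em quasipositive} if it can be built from a stack of parallel disks and positively half-twisted bands, and a knot bounding such a surface is {\em strongly quasipositive}. These knots belong to the larger class of {\em quasipositive} knots, the closures of products of conjugates of the standard braid generators. Both notions are due to Rudolph; see \cite{Rudolph}. The concordance invariant $\tau$ of Ozsv\'ath--Szab\'o and Rasmussen \cite{FourBall,Ras} is related to the smooth slice genus and the Seifert genus by
$$|\tau(K)|\le g_4(K)\le g(K),$$
and Livingston \cite{Livingston} showed that $\tau=g$ for strongly quasipositive knots. Throughout, Floer homology, and hence $\tau$, is taken over $\F=\Z/2$. Our starting point is the following converse.

\begin{theorem}\label{thm:Hedden}
(Hedden \cite{Hedden}) A fibered knot $K\subset S^3$ is strongly quasipositive if and only if $\tau(K)=g(K)$.
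\end{theorem}

We ask how far the fiberedness hypothesis can be weakened. It cannot be dropped: as predicted in \cite{Hedden}, certain twisted Whitehead doubles have $\tau=g$ without being strongly quasipositive \cite{Doubles}. Three extensions are known. Cavallo \cite{Cavallo} and Hedden--Raoux \cite{HR} treated fibered links. Feller, Lewark and Lobb \cite{FLL} treated knots whose genus is realized by Seifert's algorithm. Closest to this paper, Li and Wan \cite{LW} showed that a knot with $\tau=g$ realizes the Bennequin bound if its {\em top rank} $\dim\HFKa(K,g(K))$ is two. Iida and Suzuki \cite{IS} have since proved that knots realizing this bound are strongly quasipositive. Fibered knots are those of top rank one \cite{Ghiggini,Ni}, so Theorem \ref{thm:Hedden} is now known in top rank at most two.

To go further we use a finer measure of non-fiberedness. The complement $M_F$ of a thickened Seifert surface $F\times[-1,1]$ is a sutured manifold \cite{Gabai}, whose boundary is divided by $K$ into two copies $R_\pm$ of $F$. In a sutured manifold, a {\em product disk} is a disk whose boundary crosses the sutures twice, and a {\em product annulus} has one boundary circle in each of $R_\pm$. A {\em horizontal surface} is an incompressible surface without closed components that has the same boundary, homology class and Euler characteristic as $R_+$. Call a taut balanced sutured manifold {\em fully reduced} if no component is a product and, in each component, all incompressible product annuli are parallel to sutures and all horizontal surfaces are parallel to $R_+$ or $R_-$.

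If $F$ has minimal genus, then $M_F$ can be decomposed along horizontal surfaces, incompressible product annuli and product disks into a product and a fully reduced manifold $G$. We then say that $K$ {\em has guts} $G$ (compare \cite{AZ}; we will not need any uniqueness statement). Fibered knots have empty guts. By work of Juh\'asz \cite{Ju2,Ju3}, recalled in Section 2, the sutured Floer homology of the components $G_i$ of $G$ satisfies
\begin{equation}\label{eq:rank}
\begin{gathered}
\dim\HFKa(K,g(K))=\prod_i\dim SFH(G_i),\\
\dim SFH(G_i)\ge b_1(G_i)+1\ge 2 .
\end{gathered}
\end{equation}

The simplest components are solid tori. For coprime $p\ge2$ and $q$, let $T(p,q)$ be the solid torus with two sutures in the classes $\pm(p\lambda+q\mu)$, where $\lambda$ is a longitude and $\mu$ the meridian. It depends only on $q$ modulo $p$. Our orientation convention makes $T(p,-1)$ the exterior of a Legendrian unknot with $tb=-p$. Let $T_4$ be the solid torus with four longitudinal sutures. These are all the fully reduced solid tori, since any other taut solid torus is a product or contains a non-trivial horizontal union of annuli. One has $\dim SFH(T(p,q))=p$ and $\dim SFH(T_4)=2$ \cite{Ju3}.

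Our first result is the following.

\begin{theorem}\label{thm:positive}
Let $K\subset S^3$ be a knot with guts $G$. Suppose that each component $G_i$ either is one of the tori $T(p,-1)$ or satisfies $\dim SFH(G_i)=b_1(G_i)+1$. Then $K$ is strongly quasipositive if and only if $\tau(K)=g(K)$.
\end{theorem}

By \eqref{eq:rank} the hypothesis is automatic in top rank at most two, but it places no bound on the top rank. For instance:

\begin{cor}\label{cor:surgery}
Suppose $(S^3,K)$ is obtained from a fibered knot in some closed three-manifold by surgery on homotopically non-trivial curves in distinct pages, with negative integer coefficients $-p_1,\ldots,-p_k$ relative to the page framings. Then $K$ has top rank $p_1\cdots p_k$, and it is strongly quasipositive if and only if $\tau(K)=g(K)$.
\end{cor}

One might expect the restriction to $q=-1$ to be an artifact of the proof. It is in fact necessary, and so for solid tori we can determine exactly when Hedden's criterion is valid.

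\begin{theorem}\label{thm:exact}
Let $G$ be a fully reduced disjoint union of solid tori. The following are equivalent:
\begin{enumerate}
\item Every knot with guts $G$ and $\tau=g$ is strongly quasipositive.
\item Every hyperbolic knot with guts $G$ and $\tau=g$ is quasipositive.
\item Every component of $G$ is $T_4$ or of the form $T(p,-1)$.
\end{enumerate}
\end{theorem}

The necessity of $(3)$ comes from an obstruction which applies to handlebodies of any genus. A contact structure on a sutured manifold is always assumed to have convex boundary, divided by the sutures.

\begin{theorem}\label{thm:negative}
Let $G$ be a fully reduced disjoint union of handlebodies. Suppose that the mirror image of some component carries a contact structure which has non-zero Honda--Kazez--Mati\'c invariant but is not universally tight. Then there are infinitely many hyperbolic knots with guts $G$ which satisfy $\tau=g_4=g$ and are not quasipositive.
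\end{theorem}

In terms of the top rank, these results give:

\begin{cor}\label{cor:rank}
For every $r\ge3$ there are infinitely many hyperbolic knots of top rank $r$ which satisfy $\tau=g$ and are not quasipositive. A hyperbolic knot of top rank three with $\tau=g$ is strongly quasipositive unless it has guts $T(3,1)$.
\end{cor}

\noindent{\bf Remarks:} The proof of Theorem \ref{thm:positive} works whenever the sutured Floer homology of $G$ is spanned by contact classes. Further manifolds with this property were found by K\'alm\'an and Mathews \cite{KM}. For guts other than solid tori there remains a gap between this sufficient condition and the necessary condition given by Theorem \ref{thm:negative}, and we do not know how to close it.

The idea of spanning the top knot Floer group by contact classes, in order to exploit the equality $\tau=g$, is that of Li and Wan \cite{LW}. The implication $(5)\Rightarrow(4)$ of Proposition \ref{prop:equiv} is also essentially in their paper. The construction behind Theorem \ref{thm:negative} goes the other way. It produces a gluing map which kills every contact class and is nevertheless non-zero. The results of \cite{IS} are used only at the end of that construction, to pass from a surface to its boundary.

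\section{Proofs of the Theorems and Corollaries}

We first express both quasipositivity and the equality $\tau=g$ in terms of a single gluing map. The theorems then follow by comparing the kernel of this map with the span of the contact classes. We assume familiarity with convex surfaces \cite{Honda}. All sutured manifolds are balanced, and we abbreviate $SFH(-M,-\gamma)$ to $\SF(M)$; it has the same dimension as $SFH(M,\gamma)$. The following results will be used.

\medskip
\noindent{\bf (A)} \cite{HKM1,HKM2} A contact structure $\eta$ on $M$ has a {\em contact class} $EH(\eta)\in\SF(M)$, lying in the summand of its Spin$^c$ structure. Its vanishing does not depend on the coorientation. A product has a unique tight structure, whose class generates $\SF=\F$. Suppose $M\subset\mathrm{int}\,M'$ and every component of $M'\setminus \mathrm{int}\,M$ meets $\partial M'$. A contact structure $\zeta$ on this difference induces a map $\Phi_\zeta:\SF(M)\to\SF(M')$ with $\Phi_\zeta(EH(\eta))=EH(\eta\cup\zeta)$, and these maps compose as expected. If $M'$ is closed we tacitly remove a Darboux ball. Then $\SF(M')=\HFa(-M')$, and $EH$ is the invariant of \cite{Contact}. On $S^3$ it is non-zero precisely for the unique tight structure $\xs$ \cite{Eliashberg}.

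\medskip
\noindent{\bf (B)} \cite{JZ} A contact structure on $\partial M\times[0,1]$ can be attached to $M$ along $\partial M\times0$, or to $-M$ along $\partial M\times1$. If one of the resulting gluing maps is non-zero, so is the other. Indeed, they are induced by a sutured cobordism with underlying manifold $M\times[0,1]$ and by the same cobordism turned around, and Juh\'asz and Zemke prove that such maps are dual.

\medskip
\noindent{\bf (C)} Let $M\rightsquigarrow M'$ be a decomposition of taut manifolds along a surface $S$ which is {\em nice} in the sense of \cite{Ju2,Ju3}. Then $\SF(M')$ is isomorphic to the part of $\SF(M)$ in the Spin$^c$ structures extremal for $S$ \cite[Theorem 1.3]{Ju2}. This inclusion takes contact classes to contact classes \cite[Theorem 6.2]{HKM1}. (To apply the latter theorem, first make each component of $\partial S$ cross the sutures, using \cite[Lemma 4.5]{Ju2}.) Every taut manifold is reduced to a product by a sequence of such decompositions \cite[Theorem 8.2]{Ju2}.

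\medskip
\noindent{\bf (D)} Let $M$ be taut with $H_2(M)=0$. The following surfaces are nice, and the inclusion in (C) is an isomorphism for them: product disks \cite[Lemma 9.13]{Ju1}; horizontal surfaces \cite[Proposition 8.6]{Ju2}; and suitably oriented product annuli with a boundary circle that is non-zero in $H_1(R_\pm)$ \cite[Lemma 8.9]{Ju2}.

\medskip
\noindent{\bf (E)} \cite{Ju3} Let $M$ be connected and taut with $H_2(M)=0$, and not a product. Then $\dim\SF(M)\ge2$. The Spin$^c$ structures supporting $\SF(M)$ span a polytope, and each face of it is the extremal face of a decomposition as in (C). If $M$ is fully reduced, the polytope has dimension $b_1(M)$.

\medskip
The condition $H_2=0$ holds for $M_F$ by Alexander duality. It persists under decomposition along surfaces without closed components, and it forces each component to have connected boundary.

Call $M$ {\em spanned} if contact classes span $\SF(M)$. Both $\SF$ and $EH$ are multiplicative under disjoint union, so a taut manifold is spanned if and only if its components are.

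For a Seifert surface $F$, let $\nu$ be the tight contact structure on the product $F\times[-1,1]$. It is a standard neighborhood of a Legendrian graph with ribbon $F$. We write
$$\Phi_F=\Phi_\nu:\SF(M_F)\longrightarrow\HFa(-S^3)=\F .$$

\begin{prop}\label{prop:equiv}
Let $F$ be a Seifert surface of genus $g\ge1$ for a knot $K\subset S^3$, and consider the following statements:
\begin{enumerate}
\item $F$ is quasipositive.
\item $\nu$ extends to a tight contact structure on $S^3$.
\item $\Phi_F$ is non-zero on some contact class.
\item $\Phi_F\ne0$.
\item $\tau(K)=g$.
\end{enumerate}
Then $(1)\Leftrightarrow(2)\Leftrightarrow(3)\Rightarrow(4)\Leftrightarrow(5)$. If $M_F$ is spanned, all five are equivalent.
\end{prop}

\begin{proof}
The relation between $(3)$ and $(4)$ is clear.

\medskip
\noindent$\mathbf{1\Leftrightarrow2\Leftrightarrow3}$ \ \ By Baader and Ishikawa \cite{BI}, the quasipositive surfaces are, up to isotopy, the ribbons of Legendrian graphs in $(S^3,\xs)$. Together with the uniqueness of $\xs$, this gives the first equivalence. The second follows from (A).

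\medskip
\noindent$\mathbf{4\Leftrightarrow5}$ \ \ We adapt an argument given for fibered knots by Hedden and Plamenevskaya \cite{HP}; see also \cite{BVV}.

Let $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta)$ be a sutured diagram for $M_F$, and let $C$ be the associated complex computing $\SF(M_F)$. Choose arcs $a_1,\ldots,a_{2g}$ cutting $F$ into a disk. Then $\nu$ consists of contact $2$-handles with cores $a_i\times[-1,1]$ and a Darboux ball. The description of contact $2$-handle maps in \cite{JZ} gives the following model for $\Phi_F$.

Let $b_i\subset F$ be the usual push-off of $a_i$, meeting it in one point $c_i$. The copies of $a_i$ and $b_i$ on the two sides of $F$ project to arcs in $\Sigma\setminus\boldsymbol\alpha$ and $\Sigma\setminus\boldsymbol\beta$ respectively, which we are free to isotope there rel endpoints. They close up $a_i$ and $b_i$ to curves $\alpha_i'$ and $\beta_i'$ in $\Sigma\cup F$. Adding these curves to $\boldsymbol\alpha$ and $\boldsymbol\beta$ gives a Heegaard diagram for $S^3$, with basepoint $z$ in the large disk region of $F$. The map $\Phi_F$ is induced by
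$$\iota:C\to\CFa(-S^3),\qquad \mathbf x\mapsto\mathbf x\cup\mathbf c,\qquad \mathbf c=\{c_1,\ldots,c_{2g}\}.$$

Let $F^+$ be the union of $F$ and a thin collar of $\partial\Sigma$ in $\Sigma$, and move $z$ within its region onto $\partial F^+$. Slide the $\beta'$ strands along $\partial F^+$, without crossing $z$, until $\partial F^+$ is the union of an arc meeting only $\alpha'$ curves and an arc meeting only $\beta'$ curves. These arcs share the endpoint $z$; call the other endpoint $w$. We now have a doubly pointed diagram for $K$, and we may take the picture inside $F^+$ to depend only on $g$.

Apply the formula for the Alexander grading in \cite[Proposition 1.3]{HL} to the relative periodic domain $F^+$, which has Euler measure $1-2g$. It gives $A(\mathbf y)=\pm(g-|\mathbf y\cap F^+|)$. Reversing the direction of the slide exchanges the two arcs, and so changes the sign. We choose the direction for which
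$$A(\mathbf y)=g-|\mathbf y\cap F^+|.$$
Only the primed curves enter $F^+$. Hence the filtration level $\Filt(-S^3,K,-g)$ is generated by the $\mathbf x\cup\mathbf u$, where $\mathbf x$ is a generator of $C$ and $\mathbf u$ is a $2g$-tuple in $F^+$.

Since the manifold is $S^3$, two such generators are joined by a unique domain $\mathcal D$ with $n_z(\mathcal D)=0$. Let $m_i$ and $n_i$ be the multiplicities of $\partial\mathcal D$ along the arcs $\alpha_i'\setminus F^+$ and $\beta_i'\setminus F^+$. We arrange by winding that $m_i=n_i=0$ whenever $\mathcal D\ge0$.

The $a_i$ have dual closed curves in $F$. So there are closed curves $d_i$, disjoint from $F^+$ and from $\boldsymbol\alpha$, which meet $\alpha_j'$ in $\delta_{ij}$ points. For each $i$ in turn, wind the $\alpha'$ curves $N$ times along two parallel copies of $d_i$, in opposite directions. Do the same for the $\beta'$ curves. This does not change the finite set of generators of $\Filt(-S^3,K,-g)$, nor the numbers $m_i$ and $n_i$. At points on the two copies of $d_i$ which lie outside the other winding annuli, the multiplicity of $\mathcal D$ changes by $Nm_i$ and by $-Nm_i$. The same applies to $n_i$. For large $N$, therefore, $\mathcal D$ has a negative multiplicity unless all $m_i$ and $n_i$ vanish.

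A non-negative $\mathcal D$ now vanishes along $\partial F^+$. It is thus the disjoint union of a domain of $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta)$ and a domain inside $F^+$. As for a disconnected diagram, it follows that
$$\Filt(-S^3,K,-g)\cong C\otimes C_g,$$
where the complex $C_g$ is generated by the tuples $\mathbf u$ and depends only on $g$.

To compute $H_*(C_g)$, let $F$ be the fiber of the positive $(2,2g+1)$ torus knot, and take $\boldsymbol\alpha=\boldsymbol\beta=\emptyset$. Then $H_*(C_g)$ is the extremal knot Floer group of a fibered knot, so it is $\F$. This surface is quasipositive, so $(1)\Rightarrow(3)$ shows that the cycle $\mathbf c$ is non-zero in $\HFa(-S^3)$. It therefore generates $H_*(C_g)$.

Returning to an arbitrary $F$, we see that $\iota$ is a quasi-isomorphism from $C$ to $\Filt(-S^3,K,-g)$. So $\Phi_F\ne0$ if and only if $H_*(\Filt(-S^3,K,-g))\to\HFa(-S^3)$ is non-zero. This says that the mirror of $K$ has $\tau\le-g$, that is, $\tau(K)\ge g$. The opposite inequality always holds.
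\end{proof}

Next we pass from $M_F$ to its guts. The use of a horizontal surface to handle separating annuli follows Ni \cite{Ni} and Juh\'asz \cite{Ju2}.

\begin{lemma}\label{lem:guts}
Let $M$ be taut with $H_2(M)=0$, and let $M'$ be obtained by decomposing along a horizontal surface, a product disk or an incompressible product annulus. Then $\dim\SF(M)=\dim\SF(M')$, and $M$ is spanned if $M'$ is.
\end{lemma}

\begin{proof}
We may assume that $M$ is connected. By (C) and (D), the only case to consider is an annulus $A$ whose boundary circles bound subsurfaces $P_\pm\subset R_\pm$. These have positive genus, since $A$ is incompressible. As $H_2(M)=0$, the closed surface $P_+\cup A\cup P_-$ bounds a submanifold $M_2$, and $M'=M_1\sqcup M_2$.

Put $Q=R_+\setminus\mathrm{int}\,P_+$. Tautness gives $\chi(P_+)=\chi(P_-)$ and shows that a push-off of $Q\cup A\cup P_-$ is horizontal. This surface decomposes $M$ into
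$$M_1\cup_A(P_-\times I)\qquad\text{and}\qquad M_2\cup_A(Q\times I).$$
The component of $Q$ adjacent to $A$ has another boundary circle, so product disks reduce the second piece to $M_2$ and a product. In the first piece, decompose along $c\times I$ for a non-separating curve $c\subset P_-$. Product disks then reduce it to $M_1$. All of these decompositions are covered by (D).
\end{proof}

This also justifies the statements about guts in the introduction. Finitely many product annuli suffice to make all the remaining ones parallel to sutures \cite[Section 2]{Ju3}. By (D) and (E), a horizontal surface not parallel to $R_\pm$ splits a component into pieces with smaller $\dim\SF$. Alternating the two operations must therefore end in a fully reduced manifold and a product. The first line of \eqref{eq:rank} follows from the lemma and \cite[Theorem 1.5]{Ju2}, and the second from (E).

\begin{lemma}\label{lem:spanned}
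Every taut sutured manifold has a non-zero contact class. The tori $T(p,-1)$ are spanned. So is every connected fully reduced $M$ with $H_2(M)=0$ and $\dim\SF(M)=b_1(M)+1$.
\end{lemma}

\begin{proof}
For the first statement, decompose to a product and apply (A) and (C).

The $p$ Legendrian unknots in $(S^3,\xs)$ with $tb=-p$ have distinct rotation numbers. Their exteriors are thus contact structures on $T(p,-1)$ with distinct relative Euler classes. Each has non-zero contact class by (A), because it extends to $\xs$. These $p$ classes lie in different Spin$^c$ summands of a $p$-dimensional space, so they form a basis.

In the last case, the polytope in (E) has at least $b_1(M)+1$ vertices. Each vertex is the extremal face of a taut decomposition. By the first statement and (C), it supports a non-zero contact class. These classes are independent, so they span.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:positive}:} One direction is Livingston's theorem. For the other, suppose $\tau(K)=g(K)\ge1$, and let $F$ be a minimal genus surface giving the guts $G$. Lemma \ref{lem:spanned} shows that $G$ is spanned, and so $M_F$ is spanned by Lemma \ref{lem:guts}. By Proposition \ref{prop:equiv}, $F$ is quasipositive. \qed

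\bigskip
\noindent{\bf Proof of Corollary \ref{cor:surgery}:} Let $F$ be a page containing none of the surgery curves. Cut $M_F$ along pages lying between consecutive curves, and then along the two vertical annuli on either side of each curve. This leaves products and the surgery tori. Let $\mu,\lambda$ be the meridian and page framing of the $i$-th curve. Its surgery torus has meridian $\mu'=p_i\mu-\lambda$ and longitude $\lambda'=\mu$, and its two sutures are parallel to $\lambda=p_i\lambda'-\mu'$. So it is $T(p_i,-1)$, or a product if $p_i=1$. All pieces are taut, hence so is $M_F$ \cite{Gabai}, and $F$ has minimal genus. Now apply \eqref{eq:rank} and Theorem \ref{thm:positive}. \qed

\bigskip
We turn to the counterexamples. They will be made hyperbolic by a complicated stabilization, in the spirit of Colin and Honda \cite{CH}. Call a simple closed curve in a surface {\em essential} if it is neither null-homotopic nor boundary-parallel. Two curves {\em fill} if every essential curve has positive geometric intersection number with one of them. Write $D_c$ for a Dehn twist along $c$, of either fixed sign.

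\begin{lemma}\label{lem:fill}
Let $L,L'$ be essential curves in a connected surface $S$ of genus at least two with two boundary components. Let $S'$ be obtained by joining these components with a band. Then there is a simple closed curve $c\subset S'$, running once over the band, such that $L$ and $D_c(L')$ fill $S'$.
\end{lemma}

\begin{proof}
Start with any curve $c_0$ running once over the band. Choose a curve $b\subset S$ such that $b$ and $L$ fill $S$, and $i(b,L')$ and $i(b,c_0)$ are positive. The image of an essential curve under a high power of a pseudo-Anosov map of $S$ will do. The curves $c_n=D_b^n(c_0)$ run once over the band, and $i(c_n,L')\to\infty$.

There is a constant $\kappa$ such that, for all large $n$ and every curve $e\subset S'$ with $i(e,L)=0$,
$$i(e,L')\le \kappa\, i(e,b)\qquad\text{and}\qquad i(e,b)\le i(e,c_n).$$
The first inequality holds because $L'$ is homotopic to a fixed loop in the graph $b\cup L$. For the second, use geodesic representatives in a hyperbolic metric. When $n$ is large, $c_n$ closely follows $b$ for more than a full turn, and so contains a parallel copy of every arc of $b\setminus L$. Since $e$ does not cross $L$, it meets parallel geodesic arcs with endpoints on $L$ equally often.

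Fix such an $n$ with $i(c_n,L')>\kappa$, and put $c=c_n$. Suppose that $e$ is not null-homotopic and that $i(e,L)=i(e,D_c(L'))=0$. The standard estimate for Dehn twists \cite[Proposition 3.4]{FM} gives
$$i(c,L')\,i(e,c)\le i(e,L')\le \kappa\, i(e,c).$$
Hence $i(e,c)=0$, and so $i(e,b)=0$. As $b$ and $L$ fill $S$, the curve $e$ lies in the pair of pants formed by the band and collars of $\partial S$. It is not parallel to a component of $\partial S$, because these meet $c$ exactly once. So it is parallel to $\partial S'$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:negative}:} We proceed in four steps.

\medskip
\noindent{\em Step 1: a collar for each component.} Let $V$ be a component of $G$. Choose a contact structure $\zeta_V$ on $-V$ with $EH(\zeta_V)\ne0$, as Lemma \ref{lem:spanned} allows. For the component in the hypothesis, which we call {\em distinguished}, choose one that is not universally tight.

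Let $B\subset -V$ be a standard neighborhood of a Legendrian spine, with ribbon $R$. Let $Z\cong\partial V\times[0,1]$ be the rest of $-V$, equipped with the restriction of $\zeta_V$. Inside the double $Y=V\cup-V$, put $V_0=V\cup Z$. Since $Y$ is also the double of $B$, the manifold $V_0$, sutured by the dividing set of $\partial B$, is the product $R\times I$. Moreover $Y=V_0\cup B$ is the splitting given by the open book with page $R$ and trivial monodromy. We claim:
\begin{enumerate}
\item[(i)] The map $\Phi_Z:\SF(V)\to\SF(V_0)=\F$ is onto.
\item[(ii)] If $V$ is distinguished, then $\eta\cup Z$ is overtwisted for every contact structure $\eta$ on $V$.
\end{enumerate}

Attaching $Z$ to $B$ sends the contact class of $B$ to $EH(\zeta_V)\ne0$, so (i) follows from (B).

For (ii), suppose that $\eta\cup Z$ is tight. Then $\eta\cup\zeta_V$ is tight on both $V_0$ and $B$, so it is supported by the open book above \cite{Torisu}. It is therefore the standard structure on a connected sum of copies of $S^1\times S^2$, which is universally tight. But $-V$ is $\pi_1$-injective in $Y$, so $\zeta_V$ is universally tight as well. This is a contradiction.

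\medskip
\noindent{\em Step 2: embedding in $S^3$.} Embed the products $V_0$, with their tight structures, disjointly in $(S^3,\xs)$ as standard neighborhoods of Legendrian graphs. This is possible because every compact connected oriented surface with boundary is diffeomorphic to a plumbing of positive Hopf bands, and hence to a ribbon. We obtain an embedding $G\subset S^3$ with connected exterior $E$.

Let $\zeta$ be the contact structure on $E$ given by the collars $Z$ inside the $V_0$ and by $\xs$ outside them. The generator of $\SF(\bigsqcup V_0)$ is the class of the tight structure, so it maps to the generator of $\HFa(-S^3)$. By (i) and (ii),
\begin{equation}\label{eq:zeta}
\Phi_\zeta\ne0,\quad\text{but $\eta\cup\zeta$ is overtwisted for every $\eta$ on $G$.}
\end{equation}

\medskip
\noindent{\em Step 3: the Seifert surface.} By \cite[Theorem 1.1]{HKM1}, $(E,\zeta)$ has a partial open book decomposition. That is, there is a Legendrian graph $\Lambda\subset E$ with endpoints on the sutures, such that the complement in $E$ of its standard neighborhood $N(\Lambda)$ is a tight product $(F\times[-1,1],\nu)$. The surface $F$ is connected. Its complement $M_F=G\cup N(\Lambda)$ is a handlebody, obtained from $G$ by adding contact $0$- and $1$-handles.

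We may positively stabilize along any properly embedded arc of $F$, by adding a Legendrian copy of the arc to $\Lambda$ \cite[Section 3]{HKM1}. This attaches a band to $F$, closing up the arc to a curve $c$. Regard curves in $R_\pm(G)$ as curves in $F$. Under stabilization, those on one side of $F$ are unchanged, and those on the other side are changed by $D_c$.

Let $W\subset M_F$ be a union of product annuli in $G$, one parallel to each suture of $G$. These are incompressible, and they split $M_F$ into a copy of $G$ and a product. Let $L,L'\subset F$ be the two boundary curves of one of them, with $L$ on the side that stabilization leaves unchanged. Stabilize so as to add genus next to every boundary component of $F$; this makes $L$ and $L'$ essential. Stabilize further until $F$ has two boundary components and genus as large as we please. Finally, stabilize once more using Lemma \ref{lem:fill}. Now $K=\partial F$ is a knot, and the resulting curves $L$ and $L'$ fill $F$.

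The map $\Phi_\zeta$ factors through $\Phi_F$, so $\Phi_F\ne0$. By Proposition \ref{prop:equiv},
$$\tau(K)=g_4(K)=g(K)=g(F).$$
The cocores of the $1$-handles are product disks which decompose $M_F$ into $G$ and balls, so $K$ has guts $G$. Since the genus can be arbitrarily large, we obtain infinitely many knots.

Suppose $F$ were quasipositive. Then $\xi\cup\nu$ would be tight for some $\xi$ on $M_F$. Make the cocores convex with Legendrian boundary; each then has a single dividing arc. Cutting along them, and using the uniqueness of tight structures on balls, we see that $\xi$ is isotopic to $\eta\cup\zeta|_{N(\Lambda)}$ for some $\eta$ on $G$. So $\eta\cup\zeta$ would be tight, contradicting \eqref{eq:zeta}.

Iida and Suzuki \cite{IS} prove that a quasipositive knot with $g_4=g$ is strongly quasipositive, and that every minimal genus Seifert surface of a strongly quasipositive knot is quasipositive. Hence $K$ is not quasipositive.

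\medskip
\noindent{\em Step 4: hyperbolicity.} By \eqref{eq:rank}, $K$ is not fibered, so it is neither trivial nor a torus knot. By Thurston's theorem, it suffices to show that an incompressible torus $T$ in its exterior is boundary-parallel.

Isotope $T$ to meet $F$ minimally. The intersection is non-empty, because $M_F$ is a handlebody. The components of $T\cap M_F$ are incompressible annuli, none of which is parallel into $R_\pm$. Let $A$ be one of them. Isotope it so that $\partial A$ and $\partial W$ meet minimally in $R_\pm$, and remove trivial circles from $A\cap W$. We claim that $A\cap W$ contains no arcs.

Suppose that some arc has both ends on the same one of $R_\pm$. An outermost such arc cuts a disk off $W$. If the arc is essential in $A$, this disk is a boundary compression toward $R_\pm$. Since $R_\pm$ is incompressible and $M_F$ is irreducible, $A$ is then parallel into $R_\pm$, which is excluded. If the arc is inessential in $A$, it also cuts a disk off $A$. The union of the two disks has boundary in $R_\pm$, and incompressibility yields a bigon between $\partial A$ and $\partial W$, contrary to minimality.

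So all arcs run from $R_+$ to $R_-$. If there are any, they cut $A$ into rectangles, one of which is a product disk in $G$. In a fully reduced manifold every product disk is parallel into a suture \cite[Section 2]{Ju3}, so we again find a bigon. This proves the claim.

Each curve of $T\cap F$ bounds such an annulus on either side of $F$. It thus has intersection number zero with both $L$ and $L'$, and so it is parallel in $F$ to $K$. Now $T$ bounds a solid torus $U\subset S^3$ containing $K$, and the outermost curve $e$ of $T\cap F$ is isotopic to $K$ in $U$. The framing of $e$ given by $T$ agrees with that given by $F$, which is zero. So $e$ is a meridian or a longitude of $U$. It is knotted, so it is a longitude. Thus $K$ is a core of $U$, and $T$ is boundary-parallel. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{thm:exact}:} Theorem \ref{thm:positive} gives $(3)\Rightarrow(1)$, and $(1)\Rightarrow(2)$ is trivial. Suppose that $(3)$ fails, so that some component is $T(p,q)$ with $0<q<p-1$. Its mirror image is $T(p,-q)$. Expand $-p/q$ as a continued fraction $[r_0,\ldots,r_k]$ with all $r_i\le-2$. By Honda's classification \cite[Theorem 2.3 and Proposition 5.1]{Honda}, $T(p,-q)$ carries
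$$|(r_0+1)\cdots(r_{k-1}+1)\,r_k|$$
tight structures, exactly two of which are universally tight. Each tight structure embeds in a Stein fillable lens space \cite[Section 4]{Honda}, so it has non-zero contact class by (A) and \cite{Contact}. Since $q\ne p-1$, some $r_i$ is at most $-3$, and the number displayed exceeds two. Theorem \ref{thm:negative} now shows that $(2)$ fails. \qed

\bigskip
\noindent{\bf Remark:} For $V=T(p,q)$, claim (i) of Step 1 can also be seen without duality. Taking the Legendrian core with maximal twisting makes $Z$ a stack of basic slices, each of which replaces the slope of the sutures by one of its two Farey parents. The bypass exact triangle \cite[Theorem 6.2]{EVZ} of such a slice involves the slope and both parents. Its three groups have dimensions $p'+p''$, $p'$ and $p''$, so the slice induces a surjection. For $T(3,1)$ the slopes are $\frac13,\frac12,1$, and the two slices have opposite signs.

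\bigskip
\noindent{\bf Proof of Corollary \ref{cor:rank}:} For $r\ge3$, the preceding proof shows that Theorem \ref{thm:negative} applies to $G=T(r,1)$. The resulting knots have top rank $r$ by \eqref{eq:rank}.

Now let $K$ be hyperbolic of top rank three, with guts $G$. By \eqref{eq:rank}, $G$ is connected and $b_1(G)$ is $1$ or $2$. If $b_1(G)=2$, Theorem \ref{thm:positive} applies. If $b_1(G)=1$, then $\partial G$ is a torus. Since $G$ was cut out along incompressible surfaces, it is $\pi_1$-injective in the knot exterior. If $\partial G$ were incompressible in $G$, it would be an incompressible torus disjoint from a Seifert surface, and hence not boundary-parallel. This is impossible for a hyperbolic knot. So $G$ is a solid torus with $\dim SFH(G)=3$, that is, $T(3,-1)$ or $T(3,1)$. In the first case Theorem \ref{thm:positive} applies again. \qed

\end{document}
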